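\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheoremstyle{named}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{named}{}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\test}{\mathscr{D}}
\newcommand{\smooth}{\mathscr{S}}
\newcommand{\energy}{\mathscr{W}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\restrict}{\mathop{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
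\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{A sharp bound for the geodesic diameter\\ of two dimensional varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an indecomposable two dimensional varifold in Euclidean space with
finite mass and density at least one. It is proved that any two points of its
support are joined, within the support, by a path whose length is at most half
the total first variation. The factor one half is optimal in every
codimension. This determines the best constant in the two dimensional case of
the diameter bound of Menne and Scharrer. For closed Lipschitzian surfaces of
arbitrary topological type, the best factor is shown to be one quarter.

Both results follow from a sharp estimate of the integral of the absolute
Jacobian of two functions by the total variations of their Laplacians.
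\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{\numberline{}Introduction}
\section*{Introduction}

\subsection*{Overview}

Topping proved in \cite{Top08} that the geodesic diameter of a closed
connected $m$ dimensional submanifold of $\R^n$ is at most a constant
multiple of $\int |\mathbf h|^{m-1}$. Here and below, the mean curvature
vector $\mathbf h$ is the trace of the second fundamental form. For surfaces,
his constant is $16/\pi$. Versions for submanifolds with convex boundary are
due to Paeng \cite{Pae14} and Wu \cite{Wu23}. Menne and Scharrer
\cite{MS-II,MS-III} treated general boundaries and singular spaces. In
dimension two their theorem takes a particularly simple form: the geodesic
diameter $d$ of the support of a suitably connected varifold $V$, with finite
mass and density at least one, satisfies
\[
	d \leq \Gamma \, \| \delta V \| ( \R^n ).
\]
For a smooth surface, $\|\delta V\|(\R^n)$ is the length of the boundary plus
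$\int |\mathbf h|$. These results rest on lower bounds for density ratios,
which do not yield the best constants.

The present paper determines the best value of $\Gamma$; it is $1/2$.

The closest sharp results concern the \emph{extrinsic} diameter of
\emph{smooth} surfaces. Miura conjectured in \cite{Miu22} that the extrinsic
diameter of a compact connected minimal surface is at most half the length of
its boundary. For surfaces embedded in $\R^3$, Topping \cite{Top26} recently
proved this, together with his own conjecture from \cite{Top98}, by bounding
the extrinsic diameter by
\[
	\frac{1}{2\pi} \int_M |\mathbf h| + \frac 12 \length ( \partial M ).
\]
See Miura \cite{Miu26} for Topping's conjecture in the immersed case.
Topping's proof estimates the mean width, a quantity which depends only on the
convex hull and hence gives no control of geodesic distances. The proof given
here instead maps the surface into the plane, using a linear function as one
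coordinate and a solution of a Poisson equation on the surface as the other.

\subsection*{Description of results}

\subsubsection*{Varifolds}

The statements on varifolds use the following assumptions. The symbols are
defined in Section~\ref{sec:notation}.

\begin{named}[General hypothesis]
Suppose $n \geq 2$, $V$ is a two dimensional rectifiable varifold in $\R^n$,
$\|V\|(\R^n) + \|\delta V\|(\R^n) < \infty$, and the density $\Theta$ of
$\|V\|$ satisfies $\Theta(x) \geq 1$ for $\|V\|$ almost all $x$.
\end{named}

The density need not be integer valued, and no regularity of the support or of
the first variation is assumed. In particular, triple junctions are permitted.
Following \cite{Men16}, one calls $V$ indecomposable if it cannot be cut into
two nonzero parts without creating new first variation, see
\ref{para:decomposition}.

\begin{named}[Geodesic diameter, see \ref{thm:diameter} and \ref{ex:rectangle}]
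Suppose $V$ satisfies the general hypothesis and is indecomposable.

Then any two points of $\spt \|V\|$ are joined by a path in $\spt \|V\|$ of
length at most
\[
	\tfrac 12 \| \delta V \| ( \R^n ).
\]
For no $n$ may the factor $\frac 12$ be replaced by a smaller number.
\end{named}

The theorem is proved under the weaker connectedness condition of Menne and
Scharrer, see \ref{def:type}. For the Plateau problem, one obtains that the
geodesic diameter of the support of an indecomposable area minimising two
dimensional integral current is at most half the mass of its boundary, see
\ref{thm:plateau}.

\subsubsection*{Immersed surfaces}

For surfaces without boundary the constant improves by a factor of two. The
resulting estimate is sharp in the class of Lipschitzian immersions, which
contains smooth and polyhedral surfaces. The total first variation of such an
immersion $X$ is denoted by $\Lambda(X)$, see \ref{def:immersion}.

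\begin{named}[Intrinsic diameter, see \ref{thm:surfaces} and \ref{ex:prism}]
Suppose $M$ is a compact connected surface, $X : M \to \R^n$ is a Lipschitzian
immersion, and $d$ is the diameter of $M$ for the induced distance.

Then $d \leq \frac 12 \Lambda(X)$. If $M$ has no boundary, then
$d \leq \frac 14 \Lambda(X)$. Both factors are optimal for every $n \geq 3$.
\end{named}

For smooth immersions, these inequalities read
\[
	2d \leq \length ( \partial M ) + \int_M |\mathbf h|, \qquad
	4d \leq \int_M |\mathbf h| \quad \text{if $\partial M = \varnothing$}.
\]

\subsubsection*{The underlying estimates}

For functions $f$ in a class $\energy(V)$ of functions with finite Dirichlet
integral, let $\Lambda(f)$ denote the total variation of the distributional
Laplacian of $f$ on $V$, boundary terms included, see \ref{def:energy}.

\begin{named}[Jacobian estimate, see \ref{thm:jacobian}]
Suppose $V$ satisfies the general hypothesis, $f_1, f_2 \in \energy(V)$, and
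$\Lambda(f_1) + \Lambda(f_2) < \infty$.

Then there holds
\[
	\int \Theta \, | \nabla f_1 \wedge \nabla f_2 | \ud \|V\|
	\leq \tfrac 14 \Lambda(f_1) \Lambda(f_2).
\]
\end{named}

The Laplacians of linear functions are the components of $\delta V$. Taking
$f_2$ to be linear and averaging over its direction therefore gives
\[
	\int \Theta \, |\nabla t| \ud \|V\|
	\leq \tfrac 14 \|\delta V\| ( \R^n ) \Lambda (t).
\]
No constant is lost, because the same spherical average occurs on both sides.
If $t$ is the potential of a unit flow between two points, then $\Lambda(t)=2$
and the left side dominates the distance of the points. On a varifold, this
last step is carried out by approximation and on each indecomposable part
separately.

\subsection*{Possible lines of further study}

\paragraph{Smooth closed surfaces.} If only smooth closed surfaces are
admitted, the best constant in $d \leq \Gamma \int |\mathbf h|$ is not
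determined here. It is at most $1/4$, and long capped cylinders show that it
is at least $1/(2\pi)$. The examples in \ref{ex:prism} have sharp edges.

\paragraph{Higher dimensions.} The method uses the conformal invariance of the
Dirichlet integral, through the determinant identity in the proof of
\ref{lemma:multiplicity}. It gives no information on the best constants for
$m \geq 3$.

\subsection*{Organisation of the paper}

Section~\ref{sec:notation} fixes notation and states the results on varifolds
which are quoted. Section~\ref{sec:plane} contains the planar part of the
argument. The Jacobian estimate is proved in Section~\ref{sec:jacobian} and
converted into oscillation bounds in Section~\ref{sec:oscillation}.
Section~\ref{sec:diameter} treats the geodesic diameter of varifolds and
currents. Section~\ref{sec:surfaces}, on immersed surfaces, requires no
varifold theory.

\section{Notation} \label{sec:notation}

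The references for varifolds and for currents are \cite{All72} and
\cite{Fed69}, respectively.

\paragraph{Symbols.} Inner products of vectors and of matrices are denoted by
$\bullet$, Lebesgue measure by $\Leb^k$, and the space of smooth maps with
compact support from $\R^k$ into $Y$ by $\test(\R^k,Y)$. The symbol $\smooth$
denotes the space of smooth Lipschitzian functions from $\R^n$ into $\R$.
Positive semidefinite matrices are understood to be symmetric.

\paragraph{Varifolds.} If $V$ is a two dimensional rectifiable varifold in
$\R^n$, then $\Theta(x)$ is the two dimensional density of its weight $\|V\|$
at $x$, and $P(x)$ is the orthogonal projection onto the approximate tangent
plane. Thus
\[
	\delta V ( \theta ) = \int P \bullet D\theta \ud \|V\|
	\quad \text{for $\theta \in \test(\R^n,\R^n)$}.
\]
For functions $f : \R^n \to \R$ of class $1$, let $\nabla f = P ( \grad f )$.

\begin{para} \label{para:hypothesis}
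The following hypotheses will be referred to repeatedly.

Suppose $n \geq 2$, $V$ is a two dimensional rectifiable varifold in $\R^n$,
the measure $\sigma = \|V\| + \|\delta V\|$ is finite, and $\Theta(x) \geq 1$
for $\|V\|$ almost all $x$.

In this case there is a Borel function $\eta$ with values in
$\mathbf S^{n-1}$ such that
\[
	\int P \bullet D\theta \ud \|V\| = \int \eta \bullet \theta \ud \|\delta V\|
\]
for $\theta \in \test(\R^n,\R^n)$. Since $\sigma$ is finite, multiplication by
cut-off functions extends this equation to all bounded, smooth, Lipschitzian
$\theta$.
\end{para}

\begin{para}[see {\cite[5.1, 6.2, 6.10, 6.12]{Men16}}] \label{para:decomposition}
Suppose $V$ is as in \ref{para:hypothesis}. The \emph{distributional boundary}
of a $\sigma$ measurable set $E$ is defined by
\[
	( V \partial E ) ( \theta )
	= \int_E \eta \bullet \theta \ud \|\delta V\|
	- \int_E P \bullet D\theta \ud \|V\|
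	\quad \text{for $\theta \in \test(\R^n,\R^n)$}.
\]
The varifold $V$ is \emph{indecomposable} if $V \partial E = 0$ implies that
$\|V\|(E) = 0$ or $\|V\| ( \R^n \setminus E ) = 0$. Let $V_E$ denote the
rectifiable varifold with weight $\|V\| \restrict E$.

Menne's decomposition theorem states: \emph{There is a countable disjointed
family $G$ of Borel sets, covering $\sigma$ almost all of $\R^n$, such that
$V \partial E = 0$ and $V_E$ is nonzero and indecomposable for every
$E \in G$.}
\end{para}

\begin{para}[see {\cite[8.3, 11.1, 11.2]{Men16}}] \label{para:lusin}
The following is a special case of Menne's theorem on approximate
differentiability.

\emph{Suppose $V$ is as in \ref{para:hypothesis}, $f$ is a real valued
$\sigma$ measurable function, $Z$ is a $\|V\|$ summable $\R^n$ valued
function, and
\begin{equation} \label{eq:weak}
	\int \gamma(f) \, \eta \bullet \theta \ud \|\delta V\|
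	= \int \gamma(f) \, P \bullet D\theta + \gamma'(f) \, Z \bullet \theta \ud \|V\|
\end{equation}
for all $\theta \in \test(\R^n,\R^n)$ and all smooth $\gamma : \R \to \R$ such
that $\gamma'$ has compact support. Then $Z$ is determined by $f$ up to a
$\|V\|$ null set. Moreover, there are functions $g_1, g_2, \ldots$ of class
$1$ on $\R^n$ such that, for $\|V\|$ almost all $x$, some $k$ satisfies
$f(x) = g_k(x)$ and $Z(x) = \nabla g_k(x)$.}

In this situation $Z$ will be denoted by $\nabla f$.
\end{para}

\section{Positive semidefinite measures in the plane} \label{sec:plane}

This section provides a bound for the second moment of the multiplicity of a
map into the plane, see \ref{lemma:multiplicity}. Two elementary facts on
positive semidefinite $2 \times 2$ matrices $A$ and $B$ will be used:
\[
	A \bullet B \geq 2 ( \det A \det B )^{1/2}, \qquad
	\det (A+B)^{1/2} \geq ( \det A )^{1/2} + ( \det B )^{1/2}.
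\]

\begin{lemma} \label{lemma:determinant}
Suppose $T = (T_{ij})$ is a finite Borel measure on $\R^2$ with values in the
positive semidefinite $2 \times 2$ matrices, $\tau$ is the density of its
absolutely continuous part, $0 \leq a_i < \infty$, and
\[
	\Big| \sum_{j=1}^2 \int D_j \zeta \ud T_{ij} \Big| \leq a_i \sup |\zeta|
	\quad \text{for $\zeta \in \test(\R^2,\R)$ and $i = 1,2$}.
\]

Then there holds
\[
	\int \det \tau \ud \Leb^2 \leq \tfrac 14 a_1 a_2.
\]
\end{lemma}

\begin{proof}
The convolutions of $T$ with nonnegative mollifiers satisfy the same
hypotheses and converge to $\tau$ almost everywhere. By Fatou's lemma, one may
thus assume that $T = \tau \Leb^2$ with $\tau$ smooth and summable. The
hypothesis then reads
\[
	\int \Big| \sum_{j=1}^2 D_j \tau_{ij} \Big| \ud \Leb^2 \leq a_i.
\]
Let $K$ be a closed disc with $I = \int_K \det \tau \ud \Leb^2 > 0$; it is
enough to estimate $I$. Fix positive numbers $\alpha_1$, $\alpha_2$ and let
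$Q = [-\alpha_1,\alpha_1] \times [-\alpha_2,\alpha_2]$.

By Brenier's theorem \cite{Bre91}, there is a convex function $\phi$ whose
gradient pushes the probability measure
$I^{-1} ( \det \tau ) \Leb^2 \restrict K$ forward to the normalised Lebesgue
measure on $Q$. One may assume that $\phi$ is finite on $\R^2$ with
$\grad \phi \in Q$ almost everywhere. Indeed, replacing $\phi$ by
$y \mapsto \sup \{ y \bullet z - \phi^\ast(z) : z \in Q \}$, where $\phi^\ast$
is the Legendre transform, does not alter the transport map. Let $D^2 \phi$
denote the pointwise second derivative in the sense of Alexandrov. McCann's
Jacobian equation \cite[4.4]{McC97} gives
\[
	\det D^2 \phi = 4 \alpha_1 \alpha_2 I^{-1} \det \tau
	\quad \text{almost everywhere on $K \cap \{ \det \tau > 0 \}$}.
\]
Consequently
$\tau \bullet D^2 \phi \geq 4 ( \alpha_1 \alpha_2 / I )^{1/2} \det \tau$
almost everywhere on $K$.

The distributional Hessian of $\phi$ is a positive semidefinite measure whose
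absolutely continuous part has density $D^2\phi$. Hence, if
$\chi \in \test(\R^2,\R)$, $0 \leq \chi \leq 1$, and $\chi = 1$ on $K$, then
\begin{align*}
	4 ( \alpha_1 \alpha_2 I )^{1/2}
	& \leq \int \chi \, \tau \bullet D^2 \phi \ud \Leb^2
	\leq - \sum_{i,j=1}^2 \int D_i \phi \, D_j ( \chi \tau_{ij} ) \ud \Leb^2 \\
	& \leq \alpha_1 a_1 + \alpha_2 a_2
	+ ( \alpha_1 + \alpha_2 ) \sup |D\chi| \int |\tau| \ud \Leb^2.
\end{align*}
The last summand can be made arbitrarily small. Therefore
\[
	I \leq \frac{ ( \alpha_1 a_1 + \alpha_2 a_2 )^2 }{ 16 \alpha_1 \alpha_2 },
\]
and the infimum of the right side over $\alpha_1$ and $\alpha_2$ equals
$a_1 a_2/4$.
\end{proof}

\begin{remark}
The lemma and its proof are a variant of Serre's compensated integrability
inequality \cite{Ser18}. Transporting onto a rectangle rather than a ball
separates the two rows of $T$.
\end{remark}

\begin{lemma} \label{lemma:multiplicity}
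Suppose $\mu$ is a finite Borel measure on a metric space, and $F$,
$\vartheta$, and $A$ are Borel functions on that space with values in $\R^2$,
in the positive numbers, and in the positive semidefinite $2 \times 2$
matrices, respectively. Suppose $A$ is $\mu$ summable, $J = ( \det A )^{1/2}$,
$B$ is a Borel subset of $\{ J > 0 \}$, $0 \leq a_i < \infty$, and the
following two conditions hold.
\begin{enumerate}
\item \label{item:area} For every nonnegative Borel function $\omega$,
\[
	\int_B \omega J \ud \mu
	= \int \sum_{x \in B,\, F(x) = y} \omega(x) \vartheta(x) \ud \Leb^2 y.
\]
\item \label{item:divergence} For $\zeta \in \test(\R^2,\R)$ and $i = 1,2$,
\[
	\Big| \sum_{j=1}^2 \int A_{ij} \, ( D_j \zeta ) \circ F \ud \mu \Big|
	\leq a_i \sup |\zeta|.
\]
\end{enumerate}

Then the function $N(y) = \sum_{x \in B,\, F(x) = y} \vartheta(x)$ satisfies
\[
	\int N^2 \ud \Leb^2 \leq \tfrac 14 a_1 a_2.
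\]
\end{lemma}

\begin{proof}
By \eqref{item:divergence}, the measure $T = F_\# ( A \mu )$ satisfies the
hypotheses of \ref{lemma:determinant}. Let $\tau$ be as in that lemma. Apply
\eqref{item:area} to $\omega = ( c \circ F ) J^{-1} (Av) \bullet v$, where
$v \in \R^2$ and $c$ is the characteristic function of a Borel set. This shows
that $F_\# ( A \mu \restrict B )$ is absolutely continuous with density
\[
	\tau_0 (y) = \sum_{x \in B,\, F(x) = y} \vartheta(x) J(x)^{-1} A(x).
\]
The sum converges for almost all $y$, since $A$ is summable. As
$T - F_\# ( A \mu \restrict B )$ is positive semidefinite, so is
$\tau - \tau_0$ almost everywhere. Each matrix $J(x)^{-1} A(x)$ has
determinant $1$, hence
\[
	( \det \tau )^{1/2} \geq ( \det \tau_0 )^{1/2} \geq N
	\quad \text{almost everywhere}.
\]
Now apply \ref{lemma:determinant}.
\end{proof}

\begin{remark} \label{remark:amoeba}
A sum of unimodular matrices over the sheets of a map occurs in the bound of
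Passare and Rullg{\aa}rd \cite{PR04} for the area of an amoeba. Krichever
\cite{Kri13} extended that bound to pairs of harmonic functions with
logarithmic poles on a compact Riemann surface. For varifolds, matrix valued
measures obtained by linear projection onto a plane were used by De~Philippis
and Pigati and by Firester and Tsiamis to prove Michael--Simon inequalities,
see \cite{FT26} and the references therein.
\end{remark}

\section{The Jacobian estimate} \label{sec:jacobian}

Here \ref{lemma:multiplicity} is applied to pairs of functions on a varifold,
see \ref{thm:jacobian}. The consequence needed later is the gradient bound
\ref{cor:gradient}.

\begin{definition} \label{def:energy}
Suppose $V$ is as in \ref{para:hypothesis}.

Then $\energy(V)$ consists of the real valued $\sigma$ measurable functions
$f$ for which there are $f_k \in \smooth$ such that $f_k \to f$ holds $\sigma$
almost everywhere and $\nabla f_k$ converges in $\mathbf L_2 ( \|V\|, \R^n )$.

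Each $f_k$ satisfies \eqref{eq:weak} with $Z = \nabla f_k$, by the product
rule. Since $\gamma$ and $\gamma'$ are bounded and $\sigma$ is finite, $f$
satisfies \eqref{eq:weak} with $Z = \lim_k \nabla f_k$. Thus \ref{para:lusin}
applies to $f$, and $\nabla f = \lim_k \nabla f_k$. Define
\[
	\Lambda(f) = \sup \Big\{ \int \nabla f \bullet \nabla v \ud \|V\| :
	v \in \smooth,\ |v| \leq 1 \Big\}.
\]
\end{definition}

\begin{example} \label{ex:linear}
If $\xi \in \R^n$ and $u_\xi(x) = \xi \bullet x$, then
$u_\xi \in \energy(V)$ and
\[
	\Lambda ( u_\xi ) \leq \int | \xi \bullet \eta | \ud \|\delta V\|.
\]
This follows from \ref{para:hypothesis}, because
$\nabla u_\xi \bullet \nabla v = P \bullet D ( v \xi )$.
\end{example}

\begin{theorem} \label{thm:jacobian}
Suppose $V$ is as in \ref{para:hypothesis}, $f_1, f_2 \in \energy(V)$, and
$\Lambda(f_1) + \Lambda(f_2) < \infty$.

Then there holds
\[
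	\int \Theta \, | \nabla f_1 \wedge \nabla f_2 | \ud \|V\|
	\leq \tfrac 14 \Lambda(f_1) \Lambda(f_2).
\]
\end{theorem}

\begin{proof}
Choose Borel representatives and let
\[
	\mu = \|V\|, \quad F = (f_1,f_2), \quad \vartheta = \Theta, \quad
	A_{ij} = \nabla f_i \bullet \nabla f_j, \quad a_i = \Lambda(f_i).
\]
Then $A$ is summable and
$J = ( \det A )^{1/2} = | \nabla f_1 \wedge \nabla f_2 |$.

By rectifiability and \ref{para:lusin}, $\mu$ almost all of $\{ J > 0 \}$ is
covered by countably many disjoint Borel subsets $B_k$ of $\{J>0\}$ with the
following properties. The set $B_k$ lies in a two dimensional submanifold of
class $1$ whose tangent planes on $B_k$ are given by $P$, and
$\mu \restrict B_k = \Theta \, \mathscr H^2 \restrict B_k$. Moreover, on $B_k$
the map $F$ agrees with a map of class $1$ whose components have tangential
gradients $\nabla f_1$ and $\nabla f_2$. The Jacobian of that map along the
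submanifold equals $J$ on $B_k$. Applying the area formula
\cite[3.2.20]{Fed69} to each $B_k$ and summing, one obtains
\ref{lemma:multiplicity}\,\eqref{item:area} with $B = \bigcup_k B_k$.

Next, let $f_{i,k} \in \smooth$ approximate $f_i$ as in \ref{def:energy} and
let $\zeta \in \test(\R^2,\R)$. The functions
$v_k = \zeta ( f_{1,k}, f_{2,k} )$ belong to $\smooth$, satisfy
$|v_k| \leq \sup |\zeta|$, and, by dominated convergence,
\[
	\nabla v_k \to \sum_{j=1}^2 ( ( D_j \zeta ) \circ F ) \nabla f_j
	\quad \text{in $\mathbf L_2 ( \|V\|, \R^n )$}.
\]
Passing to the limit in
$| \int \nabla f_i \bullet \nabla v_k \ud \mu | \leq a_i \sup |\zeta|$ gives
\ref{lemma:multiplicity}\,\eqref{item:divergence}.

Taking $\omega = \Theta$ in the area formula, one concludes from
\ref{lemma:multiplicity} that
\[
	\int \Theta J \ud \mu
	= \int \sum_{x \in B,\, F(x) = y} \Theta(x)^2 \ud \Leb^2 y
	\leq \int N^2 \ud \Leb^2 \leq \tfrac 14 a_1 a_2. \qedhere
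\]
\end{proof}

\begin{remark}
Equality holds if $V$ is the rectangle $[0,\ell] \times [0,\varepsilon]$ with
density one and $f_1$, $f_2$ are the coordinates. In that case
$\Lambda(f_1) = 2\varepsilon$ and $\Lambda(f_2) = 2\ell$.
\end{remark}

\begin{corollary} \label{cor:gradient}
Suppose $V$ is as in \ref{para:hypothesis}, $t \in \energy(V)$, and
$\Lambda(t) < \infty$.

Then there holds
\[
	\int \Theta \, |\nabla t| \ud \|V\|
	\leq \tfrac 14 \|\delta V\| ( \R^n ) \Lambda(t).
\]
\end{corollary}

\begin{proof}
The mean value $c$ of $| \xi \bullet e |$ over $\xi \in \mathbf S^{n-1}$ is
positive and does not depend on the unit vector $e$. For $\|V\|$ almost all
$x$, the vector $\nabla t(x)$ lies in the tangent plane. If $e$ is a unit
vector in that plane orthogonal to $\nabla t(x)$, then
\[
	| \nabla t(x) \wedge \nabla u_\xi(x) | = | \nabla t(x) | \, | \xi \bullet e |.
\]
By \ref{thm:jacobian} and \ref{ex:linear},
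\[
	\int \Theta \, | \nabla t \wedge \nabla u_\xi | \ud \|V\|
	\leq \tfrac 14 \Lambda(t) \int | \xi \bullet \eta | \ud \|\delta V\|.
\]
Take the mean value over $\xi$, use Fubini's theorem, and divide by $c$.
\end{proof}

\section{Oscillation bounds} \label{sec:oscillation}

No Poincar\'e inequality is assumed, so the Poisson equation on $V$ need not be
solvable. For indecomposable $V$ it is solvable up to an arbitrarily small
error, see \ref{lemma:poisson}. This suffices to derive the oscillation bound
\ref{thm:oscillation} from \ref{cor:gradient}. General varifolds are then
treated in \ref{thm:image}.

\begin{lemma} \label{lemma:constancy}
Suppose $V$ is as in \ref{para:hypothesis}, $V$ is indecomposable,
$w \in \energy(V)$, and $\nabla w = 0$.

Then $w$ is $\sigma$ almost equal to a constant.
\end{lemma}

\begin{proof}
Let $y \in \R$ and $E = \{ w > y \}$. Use \eqref{eq:weak} with functions
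$\gamma_k$ having values in $[0,1]$ which vanish on $(-\infty,y]$ and equal
$1$ on $[y+1/k,\infty)$. Dominated convergence yields $V \partial E = 0$, and
hence also $V \partial ( \R^n \setminus E ) = 0$. One of these two sets is
therefore $\|V\|$ null. By the definition of the distributional boundary, that
set is also $\|\delta V\|$ null. As $y$ was arbitrary, the conclusion follows.
\end{proof}

\begin{lemma} \label{lemma:poisson}
Suppose $V$ is as in \ref{para:hypothesis}, $V$ is indecomposable,
$\psi \in \mathbf L_2(\sigma)$, and $\int \psi \ud \sigma = 0$.

Then there are $t_k \in \energy(V)$ and $\psi_k \in \mathbf L_2(\sigma)$ such
that $\psi_k \to \psi$ in $\mathbf L_2(\sigma)$ and
\[
	\int \nabla t_k \bullet \nabla v \ud \|V\| = \int \psi_k v \ud \sigma
	\quad \text{for every bounded $v \in \smooth$}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the closure in $\mathbf L_2(\sigma) \times \mathbf L_2(\|V\|,\R^n)$
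of the set of pairs $(v,\nabla v)$ with $v \in \smooth$ bounded. By passing to
almost everywhere convergent subsequences, one sees that every member of $H$
has the form $(v,\nabla v)$ with $v \in \energy(V)$; it will be identified
with $v$. For each positive integer $k$, the Riesz representation theorem
provides $t_k \in H$ with
\[
	\int \nabla t_k \bullet \nabla v \ud \|V\| + k^{-1} \int t_k v \ud \sigma
	= \int \psi v \ud \sigma \quad \text{for $v \in H$}.
\]
Let $w_k = t_k/k$ and $\psi_k = \psi - w_k$. It remains to show that a
subsequence of $w_k$ converges to $0$ in $\mathbf L_2(\sigma)$. The choice
$v = w_k$ gives
\[
	k \int |\nabla w_k|^2 \ud \|V\| + \int w_k^2 \ud \sigma
	= \int \psi w_k \ud \sigma.
\]
Hence $w_k$ is bounded in $H$ and $\nabla w_k \to 0$ in $\mathbf L_2$. A
subsequence converges weakly to some $w \in H$ with $\nabla w = 0$, and $w$ is
constant by \ref{lemma:constancy}. Along this subsequence,
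\[
	\int w_k^2 \ud \sigma \leq \int \psi w_k \ud \sigma
	\to \int \psi w \ud \sigma = 0. \qedhere
\]
\end{proof}

\begin{theorem} \label{thm:oscillation}
Suppose $V$ is as in \ref{para:hypothesis}, $V$ is indecomposable,
$f \in \smooth$ is bounded, and $|\nabla f| \leq \Theta$ holds $\|V\|$ almost
everywhere.

Then there holds
\[
	|f(b) - f(a)| \leq \tfrac 12 \|\delta V\| ( \R^n )
	\quad \text{whenever $a, b \in \spt \|V\|$}.
\]
\end{theorem}

\begin{proof}
Let $\psi$, $t_k$, and $\psi_k$ be as in \ref{lemma:poisson}. Then
$\Lambda(t_k) \leq \int |\psi_k| \ud \sigma$, and \ref{cor:gradient} implies
\[
	\int \psi_k f \ud \sigma = \int \nabla t_k \bullet \nabla f \ud \|V\|
	\leq \int \Theta \, |\nabla t_k| \ud \|V\|
	\leq \tfrac 14 \|\delta V\| ( \R^n ) \int |\psi_k| \ud \sigma.
\]
Letting $k \to \infty$ gives
\[
	\int \psi f \ud \sigma
	\leq \tfrac 14 \|\delta V\| ( \R^n ) \int |\psi| \ud \sigma.
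\]
For $x \in \{a,b\}$ and $r > 0$, let $\rho_{x,r}$ be the characteristic
function of the ball with centre $x$ and radius $r$, divided by the $\sigma$
measure of that ball. Take $\psi = \pm ( \rho_{b,r} - \rho_{a,r} )$, note that
$\int |\psi| \ud \sigma \leq 2$, and let $r \to 0$.
\end{proof}

\begin{theorem} \label{thm:image}
Suppose $V$ is as in \ref{para:hypothesis}, $f \in \smooth$ is bounded, and
$|\nabla f| \leq \Theta$ holds $\|V\|$ almost everywhere.

Then there is a Borel subset $Y$ of $\R$ with the following three properties.
\begin{enumerate}
\item \label{item:size} $\Leb^1(Y) \leq \frac 12 \|\delta V\| ( \R^n )$.
\item \label{item:values} $f(x) \in Y$ for $\sigma$ almost all $x$.
\item \label{item:cuts} $V \partial \{ f > y \} = 0$ whenever
$y \in \R \setminus Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $G$ as in \ref{para:decomposition} and let $E \in G$. Since
$V \partial E = 0$, one has $\|\delta V_E\| = \|\delta V\| \restrict E$. The
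densities and tangent planes of $V_E$ and $V$ agree $\|V_E\|$ almost
everywhere, by differentiation of measures. Hence \ref{thm:oscillation}
applies to $V_E$. It shows that $f$ maps $\spt \|V_E\|$ into a compact
interval $I_E$ of length at most $\frac 12 \|\delta V\| (E)$.

Let $Y$ be the union of these intervals. Then \eqref{item:size} holds, because
$G$ is disjointed. The measure
$\sigma \restrict E = \|V_E\| + \|\delta V_E\|$ is concentrated on
$\spt \|V_E\|$. Thus $f(x) \in I_E$ for $\sigma$ almost all $x \in E$, which
gives \eqref{item:values}. If $y \notin Y$, then $\{ f > y \}$ is $\sigma$
almost equal to the union of those $E \in G$ for which
$I_E \subset (y,\infty)$. Since $( V \partial E )(\theta)$ is countably
additive in $E$, this implies \eqref{item:cuts}.
\end{proof}

\section{Geodesic diameter} \label{sec:diameter}

In this section paths are constructed from the oscillation bounds. This leads
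to the main theorem, see \ref{thm:diameter}, and to its counterpart for the
Plateau problem, see \ref{thm:plateau}.

\begin{lemma} \label{lemma:paths}
Suppose $C$ is a closed subset of $\R^n$, $a, b \in C$,
$0 \leq \kappa < \infty$, and $f(b) - f(a) \leq \kappa$ for every
$f \in \test(\R^n,\R)$ with $|Df| \leq 1$ on $C$.

Then $a$ and $b$ are joined by a path in $C$ of length at most $\kappa$.
\end{lemma}

\begin{proof}
Let $\varepsilon > 0$ and $U = \{ x : \dist(x,C) < \varepsilon \}$. For
$x \in \R^n$, let $g(x)$ be the infimum of the set consisting of $\kappa+1$
and the lengths of all paths in $U$ from $a$ to $x$. Then
$0 \leq g \leq \kappa+1$, $g(a) = 0$, and $g$ has Lipschitz constant at most
$1$ on every ball contained in $U$.

Let $0 < r < \varepsilon$ and let $f$ be the convolution of $g$ with a
nonnegative mollifier supported in the ball of radius $r$. Then $|Df| \leq 1$
and $|f-g| \leq r$ on $C$. Choose $\chi \in \test(\R^n,\R)$ with
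$0 \leq \chi \leq 1$, $\chi(a) = \chi(b) = 1$, and $|D\chi| \leq r$. Then
$|D(\chi f)| \leq 1 + r(\kappa+1)$ on $C$, whence
\[
	g(b) - 2r \leq f(b) - f(a) \leq \kappa \big( 1 + r (\kappa+1) \big).
\]
Letting $r \to 0$ yields $g(b) \leq \kappa$. So $a$ and $b$ are joined in $U$
by a path of length at most $\kappa + \varepsilon$. Parametrise these paths on
$[0,1]$ with constant speed, let $\varepsilon \to 0$, and apply the
Arzel\`a--Ascoli theorem.
\end{proof}

\begin{remark}
This passage from oscillation bounds to paths is well known; compare
\cite[14.2, 14.3]{Men16}.
\end{remark}

\begin{definition}[see \cite{MS-II}] \label{def:type}
Suppose $V$ is as in \ref{para:hypothesis}.

Then $V$ is \emph{indecomposable of type $\test(\R^n,\R)$} if, for every
$f \in \test(\R^n,\R)$, the set of $y \in \R$ satisfying
\[
	\|V\| \{ f > y \} > 0, \quad \|V\| \{ f \leq y \} > 0, \quad
	V \partial \{ f > y \} = 0
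\]
has $\Leb^1$ measure zero. Every indecomposable varifold has this property.
\end{definition}

\begin{theorem} \label{thm:diameter}
Suppose $V$ is as in \ref{para:hypothesis}, $V$ is indecomposable of type
$\test(\R^n,\R)$, and $a, b \in \spt \|V\|$.

Then $a$ and $b$ are joined by a path in $\spt \|V\|$ of length at most
$\frac 12 \|\delta V\| ( \R^n )$.
\end{theorem}

\begin{proof}
Suppose $f \in \test(\R^n,\R)$ and $|Df| \leq 1$ on $\spt \|V\|$. Then
$|\nabla f| \leq \Theta$ almost everywhere, so \ref{thm:image} provides a set
$Y$. If $f(a) < y < f(b)$, then both $\{ f > y \}$ and $\{ f \leq y \}$ have
positive $\|V\|$ measure. By \ref{def:type} and
\ref{thm:image}\,\eqref{item:cuts}, almost every such $y$ belongs to $Y$.
Consequently
\[
	f(b) - f(a) \leq \Leb^1(Y) \leq \tfrac 12 \|\delta V\| ( \R^n ),
\]
and \ref{lemma:paths} applies.
\end{proof}

\begin{example} \label{ex:rectangle}
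Let $V$ be the varifold with density one associated with a planar rectangle in
$\R^n$ with sides $\ell$ and $\varepsilon$. If $V \partial E = 0$, then the
characteristic function of $E$ has vanishing distributional derivative in the
relative interior of the rectangle. So $V$ is indecomposable. Its geodesic
diameter exceeds $\ell$, and $\|\delta V\| ( \R^n ) = 2\ell + 2\varepsilon$.
Hence the factor $\frac 12$ in \ref{thm:diameter} is optimal.
\end{example}

\begin{remark}
A plane shows that finiteness of the mass is needed, and multiplication of $V$
by small constants shows that a lower density bound is needed. Connectedness
of $\spt \|V\|$ cannot replace \ref{def:type}. To see this, consider a sum of
discs whose radii have small sum and whose centres are dense in a long
segment.
\end{remark}

\begin{theorem} \label{thm:plateau}
Suppose $S$ is a two dimensional integral current with compact support in
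$\R^n$ which has least mass among such currents with boundary $\partial S$.
Suppose $S$ is indecomposable in the sense of \cite[4.2.25]{Fed69}; that is,
$S$ is not the sum of two nonzero integral currents in such a way that both
the masses and the boundary masses add up.

Then any two points of $\spt S$ are joined by a path in $\spt S$ of length at
most $\frac 12 \mathbf M ( \partial S )$.
\end{theorem}

\begin{proof}
Let $V$ be the integral varifold with $\|V\| = \|S\|$. Suppose
$\theta \in \test(\R^n,\R^n)$, $|\theta| \leq 1$, and
$h(s,x) = x + s\theta(x)$. For small $s > 0$, the current
\[
	h(s,\cdot)_\# S - h_\# ( [0,s] \times \partial S )
\]
has boundary $\partial S$, and its mass is at most
$\mathbf M(S) + s \, \delta V(\theta) + s \, \mathbf M(\partial S) + O(s^2)$.
Minimality implies $\|\delta V\| ( \R^n ) \leq \mathbf M ( \partial S )$. In
particular, $V$ is as in \ref{para:hypothesis}.

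Suppose $a, b \in \spt S$, $f \in \test(\R^n,\R)$, and $|Df| \leq 1$ on
$\spt S$. Take $Y$ from \ref{thm:image}. By slicing theory
\cite[4.2.1, 4.3.2]{Fed69},
\[
	\int_{\R \setminus Y} \mathbf M \langle S, f, y \rangle \ud \Leb^1 y
	\leq ( \Lip f ) \, \|S\| \{ f \notin Y \} = 0.
\]
So for almost all $y \notin Y$, the current $S \restrict \{ f > y \}$ is
integral and has boundary $( \partial S ) \restrict \{ f > y \}$. For such
$y$, the masses and boundary masses of $S \restrict \{ f > y \}$ and
$S \restrict \{ f \leq y \}$ add up to those of $S$. One of the two currents
must then vanish, which excludes $f(a) < y < f(b)$. Hence
$f(b) - f(a) \leq \Leb^1(Y) \leq \frac 12 \mathbf M ( \partial S )$, and
\ref{lemma:paths} applies.
\end{proof}

\begin{remark}
The rectangles of \ref{ex:rectangle} show that \ref{thm:plateau} is sharp as
well.
\end{remark}

\section{Immersed surfaces} \label{sec:surfaces}

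The distance induced by an immersion may exceed the geodesic distance in its
image. This section therefore applies \ref{lemma:multiplicity} on the
parameter surface. If that surface is closed, the multiplicity $N$ is even,
which accounts for the better constant in \ref{thm:surfaces}.

\begin{definition} \label{def:immersion}
Suppose $M$ is a compact connected smooth surface, possibly nonorientable and
possibly with boundary, and $g_0$ is a smooth Riemannian metric on $M$.

A Lipschitzian map $X : M \to \R^n$ is a \emph{Lipschitzian immersion} if the
pull back $g$ of the Euclidean metric satisfies $g \geq \varepsilon g_0$
almost everywhere for some $\varepsilon > 0$. Let $\mu$ denote the area
measure of $g$. For $a, b \in M$, let $d(a,b)$ be the infimum of the lengths
of $X \circ \gamma$ over all Lipschitzian paths $\gamma$ in $M$ from $a$ to
$b$. Finally, define
\[
	\Lambda(X) = \sup \Big\{ \int \langle dX, d\theta \rangle_g \ud \mu :
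	\text{$\theta : M \to \R^n$ is smooth, $|\theta| \leq 1$} \Big\}.
\]
\end{definition}

\begin{remark}
If $X$ is a smooth immersion, the divergence theorem gives
$\Lambda(X) = \length ( \partial M ) + \int |\mathbf h| \ud \mu$.
\end{remark}

\begin{theorem} \label{thm:surfaces}
Suppose $M$, $X$, and $d$ are as in \ref{def:immersion} and $a, b \in M$.

Then the following two statements hold.
\begin{enumerate}
\item $d(a,b) \leq \frac 12 \Lambda(X)$.
\item If $\partial M = \varnothing$, then $d(a,b) \leq \frac 14 \Lambda(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $\Lambda(X) < \infty$. Let $q = 2$ if $\partial M = \varnothing$ and
$q = 1$ otherwise. There are a Radon measure $\lambda$ on $M$ of total mass
$\Lambda(X)$ and a Borel map $\eta : M \to \mathbf S^{n-1}$ with
$\int \langle dX, d\theta \rangle_g \ud \mu = \int \eta \bullet \theta \ud \lambda$
for smooth $\theta$. Let $\psi$ be a bounded Borel function with
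$\int \psi \ud \mu = 0$. Since $g$ is comparable to $g_0$ and $M$ is
connected, there is $t \in W^{1,2}(M)$ with
\[
	\int \langle dt, dv \rangle_g \ud \mu = \int \psi v \ud \mu
	\quad \text{for $v \in W^{1,2}(M)$}.
\]

Fix $\xi \in \mathbf S^{n-1}$ and define
\begin{gather*}
	F = ( t, \xi \bullet X ), \quad A_{ij} = \langle dF_i, dF_j \rangle_g,
	\quad J = ( \det A )^{1/2}, \quad \vartheta = 1, \\
	a_1 = \int |\psi| \ud \mu, \quad a_2 = \int | \xi \bullet \eta | \ud \lambda.
\end{gather*}
Then $| \int \langle dF_i, dv \rangle_g \ud \mu | \leq a_i \sup |v|$ for
smooth $v$. Taking $v$ to be the composition of $\zeta$ with smooth maps
converging to $F$ in $W^{1,2}$, one obtains
\ref{lemma:multiplicity}\,\eqref{item:divergence}. Almost all of $M$ is
covered by countably many Borel sets on which $F$ and $dF$ agree with a map of
class $1$ and its derivative. Let $B$ be the intersection of their union with
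$\{ J > 0 \}$. The area formula gives
\ref{lemma:multiplicity}\,\eqref{item:area}. Thus, with $N$ as in that lemma,
\[
	\int J \ud \mu = \int N \ud \Leb^2, \qquad
	\int N^2 \ud \Leb^2 \leq \tfrac 14 a_1 a_2.
\]

Next, it will be shown that \emph{$N$ is even almost everywhere if
$\partial M = \varnothing$.} In local coordinates, $t$ solves a uniformly
elliptic equation in divergence form with bounded measurable coefficients and
bounded right side. By Meyers' theorem \cite{Mey63}, $t \in W^{1,p}(M)$ for
some $p > 2$. So $F$ may be taken continuous. It is then differentiable almost
everywhere and maps null sets to null sets, see \cite[6.2]{EG15} and
\cite{MM73}. Together with the area formula on $\{ J = 0 \}$, this shows that,
for almost all $y$, every point of $F^{-1}(y)$ belongs to $B$ and is a point
at which $F$ has an invertible derivative. These points are isolated in the
compact set $F^{-1}(y)$, and each has local degree one modulo two. Their
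number $N(y)$ is therefore congruent modulo two to the degree of $F$ as a map
into the sphere $\R^2 \cup \{\infty\}$. That degree is zero, since $F$ omits
$\infty$.

It follows in both cases that $qN \leq N^2$ almost everywhere, hence
\[
	\int J \ud \mu
	\leq \frac{1}{4q} \int |\psi| \ud \mu \int | \xi \bullet \eta | \ud \lambda.
\]
At almost every point, $J = |dt|_g \, | \xi \bullet dX(e) |$, where $e$ is a
$g$ unit vector in the kernel of $dt$. As $|dX(e)| = 1$, averaging over
$\xi \in \mathbf S^{n-1}$ yields
\[
	\int |dt|_g \ud \mu \leq \frac{\Lambda(X)}{4q} \int |\psi| \ud \mu.
\]

Finally, the function $f = d(a,\cdot)$ is Lipschitzian with respect to $g_0$.
Its increment along any segment in a chart is at most the length of the image
of that segment under $X$. By Fubini's theorem, applied to a countable dense
set of directions, this gives $|df|_g \leq 1$ almost everywhere. Therefore
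\[
	\int \psi f \ud \mu = \int \langle dt, df \rangle_g \ud \mu
	\leq \frac{\Lambda(X)}{4q} \int |\psi| \ud \mu.
\]
Let $\psi$ be the difference of bounded probability densities concentrating at
$b$ and at $a$. In the limit, $d(a,b) \leq \Lambda(X)/(2q)$.
\end{proof}

\begin{remark}
Li, Wu, and Zhou \cite{LWZ26} combine second moments of the multiplicities of
random linear projections with a parity argument in their proof of the sharp
isoperimetric inequality for surfaces. The use of parity above is of the same
kind.
\end{remark}

\begin{example} \label{ex:prism}
Thin rectangles with rounded corners show that the first statement of
\ref{thm:surfaces} is sharp, even for smooth minimal surfaces.

For the second, let $0 < \varepsilon \leq 1$, let $R$ be the rhombus in $\R^2$
with vertices $(\pm 1,0)$ and $(0,\pm\varepsilon)$, and let
$K = [0,\ell] \times R \subset \R^3$. The inverse of the radial projection
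from an interior point of $K$ is a Lipschitzian immersion $X$ of
$\mathbf S^2$ onto the boundary of $K$. By the divergence theorem on the
faces, $\Lambda(X)$ is at most the sum, over all edges, of the length of the
edge times $|\eta_1 + \eta_2|$. Here $\eta_1$ and $\eta_2$ are the exterior
conormals of the two adjacent faces. The factor $|\eta_1+\eta_2|$ never
exceeds $2$, and it is at most $2\varepsilon$ on the two long edges through
$(0,\pm\varepsilon)$. The eight short edges each have length at most $2$.
Hence
\[
	\Lambda(X) \leq 4 ( 1 + \varepsilon ) \ell + 32,
\]
whereas the diameter is at least $\ell$. Letting $\ell \to \infty$ and
$\varepsilon \to 0$ shows that the factor $\frac 14$ is optimal.
\end{example}

\addcontentsline{toc}{section}{\numberline{}References}
\end{document}
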